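# Parallel Working-Set Maps with Optimal Overhead

Claude

*Autonomous unpublished manuscript*

## Keywords

Parallel data structures, dictionaries, working-set bound, implicit batching, memory contention, lower bounds

## Abstract

We give a deterministic parallel working-set map with which any dynamically multithreaded program runs on $p$ processors in time
$$O\left(\frac{T_1+W_L}{p}+T_\infty+d\log p+s_L\right)$$
under every greedy scheduler. Here $T_1$ and $T_\infty$ are the work and span of the program, and $d$ is the largest number of map calls on a path. The terms $W_L$ and $s_L$ are the total and the critical-path working-set cost of some linearization $L$ of the calls.

This improves the bound of Agrawal, Gilbert and Lim (SPAA 2018) in three ways. The overhead per call drops from $(\log p)^2$ to $\log p$, the extra work on maps with fewer than $p$ items disappears, and no priority scheduler is needed. We work in their model, a pointer machine with queued memory contention. We also prove that in this model every linearizable map, even a randomized one, must pay the term $d\log p$.

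## 1 Introduction

A **map** stores items with distinct keys and supports searches, updates, insertions and deletions. Each operation returns the value that its key had before, or $\bot$ if the key was absent. An update changes the value only if the key is present, and counts as a search below.

Self-adjusting maps such as splay trees [21] and Iacono's working-set structure [14] make recently used items cheap to reach. We measure this as in [2].

**Definition 1 (Access Rank).** In a sequence of map operations, a successful search for $x$ has **access rank** equal to the number of items now in the map, $x$ included, that have been accessed since the previous operation on $x$. Every other operation has access rank $n+1$, where $n$ is the current size of the map.

**Definition 2 (Working-Set Bound).** An operation of access rank $r$ has **cost** $1+\log r$. The **working-set bound** $W_L$ is the total cost of the sequence $L$, performed on an initially empty map.

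### Parallel search structures

Concurrent self-adjusting trees such as the CBTree [3] and the recent splay-based tree of [4] are aimed at practical throughput. They do not bound the running time of the program that calls them. Batch-parallel search trees [20, 6, 17] have strong work and span bounds, but they do not exploit recency, and the caller must assemble the batches.

### Implicit batching

Implicit batching [1] leaves the assembly of batches to the runtime system. Agrawal, Gilbert and Lim [2] used it to build two parallel working-set maps, $M_1$ and $M_2$. The faster one, $M_2$, has an overhead of $(\log p)^2$ per call and needs a scheduler with two priority levels. Gilbert and Lim [11] later obtained the same overhead for finger search, using any greedy scheduler. We know of no improvement on $M_2$ for the working-set bound.

### Our goals

We want a map that is as fast as an ideal working-set map, at every map size and under every greedy scheduler. We determine how close to this one can get. An overhead of $\Theta(\log p)$ per call on the critical path is sufficient, and in the worst case it is necessary.

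### Parallel programming model

Programs create and synchronize threads dynamically, and have no control over which processor runs which thread. A scheduler is **greedy** if it never leaves a processor free while a ready instruction is unassigned. We assume $p\ge2$, and logarithms have base 2.

## 2 Main Results

An execution of a program $P$ defines a **program DAG** $D$, whose nodes are unit-time instructions and blocking map calls. Let $T_1$ be its number of nodes and $T_\infty$ the length of its longest path. Let $d$ be the largest number of calls on a path.

A **linearization** of $D$ is an ordering $L$ of the calls that respects $D$. It is **faithful** if performing it sequentially gives the results that the calls actually received. Let $s_L$ be the largest total cost, according to $L$, of the calls on a path of $D$.

The main theorem of [2] states that, under a weak-priority scheduler, a program using $M_2$ takes time
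$$O\left(\frac{T_1+W_L+e_L\log p}{p}+T_\infty+d(\log p)^2+s_L\right)$$
for some linearization $L$. Here $e_L$ counts the operations performed while the map has fewer than $p$ items. We call our map $M_3$.

**Theorem 3 ($M_3$ Performance).** $M_3$ is deterministic and linearizable. If $P$ uses only $M_3$, then under any greedy scheduler its running time on $p$ processors is
$$O\left(\frac{T_1+W_L}{p}+T_\infty+d\log p+s_L\right)$$
for some linearization $L$ of $D$.

Moreover, under any scheduler, the effective work of $M_3$ is $O(W_L)$ for a faithful $L$ (Theorem 14).

Apart from $d\log p$, the terms in Theorem 3 are what an ideal working-set map would cost. That term cannot be reduced. Call a map **black-box** if it learns nothing about a call except its arguments and when and on which processor it is issued. Such a map may use background threads and per-processor memory.

**Theorem 4 (Overhead Lower Bound).** Take any linearizable black-box map, possibly randomized, any large enough $p$, and any $d\ge(\log p)^2$. There is a program with at most $d$ calls on each path such that:

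- $(T_1+W_L)/p+T_\infty+s_L=O(d)$ for every linearization $L$;
- under some greedy scheduler, its expected running time is $\Omega(d\log p)$.

As in [2], the linearization that controls $s_L$ in Theorem 3 may reorder overlapping calls on the same key. For deterministic maps this too is unavoidable.

**Theorem 5 (Reordering Lower Bound).** Take any deterministic linearizable black-box map and any large enough $p$. For some program and some greedy scheduler, the running time exceeds the expression in Theorem 3 by a factor $\Omega(p)$ for every faithful $L$.

## 3 Central Ideas

Like [14, 2], we keep the items in segments of doubly exponential size, ordered by recency. The rest of the design differs from $M_2$.

***Rounds replace locks and priorities.*** One driver runs rounds of span $O(\log p)$. A search in a large segment moves down $\lceil\log p\rceil$ tree levels per round. New calls therefore cannot run ahead of unfinished searches, which is what priorities prevent in $M_2$. Calls on a key that is being searched for wait at a placeholder, as in the filter of [2] or a lockup-free cache [16].

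***Large segments are read-only between rebalancings.*** We rebalance only when $\Omega(p^2)$ operations can share the cost. The driver can then afford to stop everything else, because the span of a rebalancing is far below its charged work divided by $p$.

***Small segments need no recency order.*** We replace them by caches that are emptied when full. The phase argument from paging [15] gives the working-set bound for these.

***Duplicates are combined in logarithmic span.*** We sort blocks of doubly exponentially growing size and combine equal keys after each stage, in the spirit of [18]. The spans form a geometric series. Each block is sorted by an asynchronous form of Cole's merge sort [8].

***Absent keys are screened out of a small map.*** Such operations may be too cheap to pay for sorting, so we answer them first, as [11] does for finger search. Together with the caches, this removes the term $e_L\log p$.

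## 4 Parallel Computation Model

### Execution DAG

The **execution DAG** has a node for each instruction executed by the program, the map, or the parallel buffer that collects the calls (Appendix A.1). Threads can fork, terminate, suspend and resume one another in $O(1)$ steps. The **work** of a subcomputation is its number of nodes, and its **span** is the length of its longest path.

### Effective Cost

As in [2], the **effective work** of the map excludes the buffer. The running time includes everything.

We bound time by counting **slack steps**, which are the steps in which some processor is free.

**Lemma 6 (Slack Steps).** Suppose that each instruction takes $O(1)$ steps. Under a greedy scheduler, a subcomputation of span $\sigma$ that waits for nothing outside itself finishes within $O(\sigma)$ slack steps of its start.

*Proof.* From its last node, repeatedly go to the parent that finished last. At every step some node on this path is ready or running, and in a slack step it must be running. ∎

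### Memory Model

We use the **QRMW pointer machine** of [2]. A memory node has $O(1)$ cells and can be reached only through pointers. A cell holds an integer, a pointer or a key. Read-modify-write requests to a cell are queued and served one per step, while their processors wait. Keys can only be copied and compared, in $O(1)$ steps. Values are pointers.

All our routines have **bounded contention**: each cell has $O(1)$ simultaneous requests. So each of their instructions takes $O(1)$ steps.

A **future** [7] is a write-once cell whose readers suspend until it is written. With $O(1)$ readers it costs $O(1)$ steps per access. Early readers add themselves to a list by compare-and-swap, and the writer swaps the list out and resumes them.

## 5 Parallel Working-Set Map

### 5.1 Description of $M_3$

Set
$$B=p^2,\qquad K=32B,\qquad t_i=K^{2^i},\qquad c_k=2^{2^k},\qquad \lambda=\lceil\log p\rceil .$$
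All search trees are those of Appendix A.4. The map has the following parts, which start out empty or zero.

- **Segments $S[0..l]$.** These hold **records**, each with a key, a **stamp** (a round number) and a state. The state is *present* (with a value), *absent*, *pending* or *stale*. Absent and pending records occur only in $S[0]$, and stale ones only in $S[1..l]$. A record is **newer** than another if its pair (stamp, key) is larger. Every segment has a **key tree**. Each of $S[1..l]$ also has an **age tree**, ordered by (stamp, key), and a tree of its stale records. Let $P_i$ be the number of non-stale records in $S[0..i]$.
- **Caches.** Let $m$ be the size of $S[0]$ just after the latest rebalancing. For each $k\ge0$ with $c_k\le m$, the cache $C[k]$ is a search tree of pointers to records in $S[0]$.
- **Fetches.** A batch $F$ holds one **fetch** for each pending record. A fetch is positioned at a node of the key tree of one of $S[1..l]$.
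- **Feed queue.** This is a linked list of **cut batches**. Each has at most $B$ operations of one type: searches and updates, insertions, or deletions.
- **Counters.** The counter $e_i$ counts fetches that enter $S[i]$. The counter $g$ is described below. The variable $n_0$ is the map size at the latest full rebalancing.

A **group** is a batch of operations on one key. Its **effect** is the function that it applies to the state of that key. An effect sends "absent" to a fixed state, and either leaves present states unchanged or sends them all to a fixed state. So effects have size $O(1)$ and compose in $O(1)$ steps. A pending record keeps a list of waiting groups and their composed effect.

To **execute** a list of groups on a record whose state is known, apply their effect to the state. Add 1 to $g$ if the record is absent before or after this. Then fork a **delivery thread**, which the driver does not wait for. This thread walks the list, spending $O(1)$ steps per group. For each group it forks a prefix computation that returns the results to the callers.

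A rebalancing of depth $i\ge1$ is **due** when $e_i\ge B$. A rebalancing of depth $l$ is called **full**, and is also due when $g>\min(B,n_0/2)$.

The driver runs the following **round** each time it is activated.

1. **Admit.** Skip this step if a rebalancing is due or $|F|>B$. If the feed queue is empty, flush the buffer, separate the calls by type, and cut each type into batches of size $B$ and at most one shorter batch. If the queue is now nonempty, remove its first batch $A$ and process it:
   - (a) *Screen.* Do this only if $l=0$, $A$ does not consist of insertions, and $|A|\ge n+2$, where $n$ is the map size. Cut $A$ into blocks of size $n+2$. Give each block its own copy of the key tree of $S[0]$, with the leaves flagged present or absent. Group each block (Theorem 18) and search for its keys in its copy. Answer all operations on absent keys and remove them from $A$.
   - (b) *Group* $A$ by key (Theorem 18). Let $u$ be the number of groups.
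   - (c) *Look up* the keys in the caches with $c_k>u$, in increasing order, and then in $S[0]$. Only the misses go on to the next tree. For each key missing from $S[0]$, insert a new record there. It is absent if $l=0$. Otherwise it is pending, and we launch its fetch at the root of $S[1]$. Insert each key into the caches in which it missed. Empty any $C[k]$ that now has at least $c_k$ entries.
   - (d) Stamp the $u$ records with the current round. Append each group to its record if the record is pending, and otherwise execute it.
2. **Advance.** Stamp all pending records with the current round. Sort $F$ by segment, depth and key, so that fetches at the same node are consecutive. Move each such run down $\lambda$ levels, or to the leaves (Lemma 19). A fetch that reaches a leaf does one of three things:
   - If the leaf has a non-stale record with its key, it takes the value, marks that record stale, and ends.
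   - Otherwise, if there is a next segment, it moves to the root of that segment.
   - Otherwise it ends with the state absent.

   When a fetch ends, execute the waiting groups on its record in $S[0]$, starting from the fetched state.
3. **Rebalance.** Let $j$ be the largest depth that is due, if any. If no fetch is in $S[1..j]$, do the following:
   - (a) Remove the stale records of $S[1..j]$ and the absent records of $S[0]$. Build a fresh key tree and a temporary age tree for $S[0]$.
   - (b) If $j<l$, then for $i=0,\dots,j-1$ make $P_i=t_i$. Do so by moving the oldest records of $S[i]$ to $S[i+1]$, or the newest of $S[i+1]$ to $S[i]$.
   - (c) If $j=l$, set $n_0$ to the number of records, and let $l'$ be least with $n_0\le t_{l'}$. In the same way make $P_i=\min(t_i,n_0)$ for each $i<\max(l,l')$. Set $l:=l'$ and $g:=0$.
   - (d) Reset $e_1,\dots,e_j$ to 0 and replace all caches by empty ones.
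4. **Reactivate** the driver, unless this round flushed an empty buffer and $F$ is now empty.

Changes to a counter or a segment header are collected over the batch and applied by one thread. In step 2, all fetches start at depths divisible by $\lambda$. Different runs therefore visit parts of a tree that meet only at their boundaries, and contention is bounded.

### 5.2 Analysis of $M_3$

A key is **involved** in a round if it has a group in step 1(b) or is pending when the round starts. Let $N$ be the number of calls.

**Lemma 7 ($M_3$ Balance Invariants).** The following hold outside step 3.

1. At most $2B$ keys are involved in a round. Also $e_i\le3B$ and $g\le3B$.
2. For $i<l$ we have $t_i-3B\le P_i\le t_i+5B$. Also $P_l\le n_0+5B$, and each segment has at most $3B$ stale records.
3. The non-stale records of $S[i]$ are newer than those of $S[i+1]$.
4. Pending records stay in $S[0]$. A key has at most one non-stale record, except that a pending key may have a second one in $S[1..l]$. That second record does not move while the fetch lasts, and the fetch finds it.

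Moreover, every rebalancing is possible, and it moves at most $5B$ records across each boundary.

*Proof.* We use induction on time.

*Invariant 1.* A batch is admitted only if $|F|\le B$, which gives the first claim. Consider the round in which a counter crosses its threshold. The counter is at most $B$ when that round starts, and nothing more is admitted until it is reset. Each of the at most $2B$ keys involved in that round adds at most 1 to it.

*Invariant 2.* Let $i<l$. Consider the last rebalancing that set $P_i=t_i$. It left no fetch in $S[1..i+1]$ and left $e_{i+1}=0$. Since then, $P_i$ has changed in three ways:

- It gained 1 for each new record.
- It lost 1 for each fetch that ended in $S[1..i]$. Each such fetch belongs to one of those new records.
- It lost 1 for each absent record removed. There are at most $g\le3B$ of these.

A new record whose fetch has not ended in $S[1..i]$ is either still pending or counted by $e_{i+1}$. There are at most $5B$ such records, which proves the bounds on $P_i$.

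Similarly $P_l\le n_0+g+|F|$. Each stale record of $S[i]$ is counted by $e_i$.

The bounds on $P_i$ still hold after step 3(a), and $t_{i+1}-3B\ge t_i$. So the records to be moved exist, and there are at most $5B$ per boundary. A full rebalancing changes $n_0$ by at most $g$, so it changes $l$ by at most 1.

*Invariant 3.* Only records of $S[0]$ receive new stamps, and the moves preserve the order.

*Invariant 4.* In step 3 every pending record has the current stamp. At most $2B<K$ records have that stamp, so none of them is moved out of $S[0]$. During a rebalancing of depth $j$, every fetch has already passed $S[1..j]$. Any record that it seeks is therefore beyond $S[j]$ and is not touched. ∎

So every segment $S[i]$ has $O(t_i)$ records. The groups on each key are executed in their order of admission, each on the correct state.

An operation is **admitted** in the round that takes its cut batch. It is **executed** in the round that executes its group or screens it out. A key is **relevant** to a cut batch if the batch consists of insertions, or if the key is present after all earlier batches.

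**Definition 8 (Admission and Execution Orders).** The **admission order** $L_0$ lists the cut batches in order of admission. Within a batch, the operations on irrelevant keys come first. Number the relevant keys $1,2,\dots$ by non-increasing number of operations, and list their operations as follows.

- For deletions, go key by key, from the highest number to the lowest.
- For the other types, go in passes. Pass $a$ takes the $a$-th operation of each key that has one, in increasing order of key number.

The operations on a relevant key keep the order of their group.

An **execution order** is obtained by stably sorting $L_0$ by round of execution, and then moving at most one search or update of each round to the front of that round.

If one call returns before another is made, then the second is admitted after the round that executes the first. So all these orders respect real time, and hence $D$. The order $L_0$ is faithful, which proves that **$M_3$ is linearizable**. In an execution order, each key is present after the same insertions and deletions as in $L_0$, because searches and updates do not affect presence.

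Write $W=W_{L_0}$, and note that $N\le W$.

**Lemma 9 ($M_3$ Rank Bound).** Take a round $\rho$ that starts with $l\ge1$. Consider either the operations admitted in $\rho$, placed in $L_0$, or the operations executed in $\rho$, placed in any execution order.

1. At each of these operations the map has at least $t_{l-1}/2$ items.
2. Take a fetch for $x$ that ends in $S[j]$. Suppose that it is launched in $\rho$ (for $L_0$) or ends in $\rho$ (for an execution order). Then the first of these operations on $x$ has access rank at least $t_{j-1}/2$.

*Proof.* If a key is not involved in $\rho$, then all its operations admitted so far were executed before $\rho$. Its status in either order is therefore the one stored in the map. At most $g\le3B$ such keys have changed status since the last full rebalancing, and $n_0>t_{l-1}$. So the size is at least $t_{l-1}-5B$, which proves (1).

For (2), we may assume by (1) that the operation is a successful search. Then $x$ has a non-stale record in $S[j]$, with some stamp $\sigma$. All earlier operations on $x$ were admitted and executed by round $\sigma$.

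At the start of $\rho$, the segments $S[0..j-1]$ hold at least $t_{j-1}-3B$ non-stale records, all with stamp at least $\sigma$. Discard the absent ones, of which there are at most $3B$. Discard also those whose key is involved in $\sigma$ or $\rho$, of which there are at most $8B$. At least $t_{j-1}-14B\ge t_{j-1}/2$ records remain, and they have distinct present keys.

Each of these keys is involved in some round after $\sigma$, but in neither $\sigma$ nor $\rho$. So it has an operation admitted after $\sigma$ and executed before $\rho$. It thus counts towards the access rank in both orders. ∎

For a batch $A$, define
$$\Phi(A)=\min_\nu\sum_{o\in A}\bigl(1+\log\nu(\text{key of }o)\bigr),$$
where $\nu$ ranges over injections from the keys to the positive integers. If $A$ has $u$ distinct keys, then $u\log(u+1)=O(\Phi(A))$. By Theorem 18, grouping $A$ takes $O(\Phi(A))$ work.

**Lemma 10 ($M_3$ Batch Cost).** Let $w(A)$ be the cost of a cut batch $A$ in $L_0$. Steps 1(a) and 1(b) take $O(w(A))$ work and $O(\log p)$ span, and $u\log(u+1)=O(w(A))$.

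*Proof.* Let $n$ be the map size before $A$ in $L_0$. Split $A$ into $A^+$ and $A^-$, the operations on relevant and irrelevant keys.

Each operation in $A^-$ has rank $n+1$. Each operation on relevant key number $i$ has rank at least $i$. For a search this is because keys $1,\dots,i-1$ were just accessed in the same pass. For an insertion or deletion it is because those keys are in the map. Hence
$$w(A)\ge\Phi(A^+)+|A^-|\bigl(1+\log(n+1)\bigr).$$

Suppose that $A$ is not screened. Then $A^-$ is empty or $|A|\le n+1$; for $l\ge1$ the latter follows from Lemma 9. Numbering the relevant keys first gives $\Phi(A)\le w(A)$.

Suppose that $A$ is screened. No rebalancing is due, so $g\le n_0/2$ and $|S[0]|\le n_0+g\le3n$. The copies of $S[0]$ therefore take $O(|A|)$ work.

In each block $A'$, give the relevant keys twice their number in $A$, and give the other keys odd numbers below $2(n+2)$. This shows that $\sum\Phi(A')=O(w(A))$.

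If $A'$ has $u'$ keys, searching for them takes $O(u'\log(n+2))$ work. This is $O(n+2)$ when $u'\le\sqrt{n+2}$, and $O(\Phi(A'))$ otherwise. Finally, step 1(b) receives only $A^+$.

The span bound follows from Appendices A.2–A.4, since all sizes are $O(B)$. ∎

**Lemma 11 ($M_3$ Fetch Cost).** A fetch that ends in $S[j]$ has its own operation in $L_0$ of cost $\Omega(\log t_j)$. Any fetch spends $O(\log t_i/\log p)$ rounds in $S[1..i]$. Consequently, if $Z$ is the total number of rounds summed over all fetches, then $Z\log p=O(W)$.

*Proof.* By Lemma 9, the first operation of the group that launches the fetch has cost at least $\log t_{j-1}=\frac12\log t_j$. The key tree of $S[i]$ has height $O(\log t_i)$, and $\log t_i\ge\lambda$. So the fetch crosses it in $O(\log t_i/\log p)$ rounds, and these bounds grow geometrically with $i$. ∎

**Lemma 12 ($M_3$ Rebalancing Cost).**

1. A rebalancing of depth $j\ge1$ takes $O(B\log t_j)$ amortized work and $O(\log t_j)$ span. Over all such rebalancings, $\sum B\log t_j=O(W)$.
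2. A rebalancing of depth 0 takes $O(\log p)$ span, and all of these take $O(W)$ work in total.
3. The sum of $m\log(m+1)$ over all rebalancings is $O(W)$.

*Proof.* (1) By Lemma 7, the rebalancing performs $O(1)$ tree operations with $O(B)$ keys on each of $S[0],\dots,S[j+1]$. The costs form a geometric series.

If $e_j\ge B$, charge $\log t_j$ to each fetch counted by $e_j$. A fetch is charged at most once for each segment that it enters, so Lemma 11 covers these charges.

Otherwise $j=l$ and $g>B$. Every execution counted by $g$ contains an operation that is not a successful search. By Lemma 9 that operation has cost $\Omega(\log t_l)$, and it is charged only once.

(2) Here $n_0\le K$ and $g>\min(B,n_0/2)\ge n_0/32$. So $O(g)$ records exist, where $g=O(B)$. The work is $O(g\log(g+1))$ and the span is $O(\log p)$.

Let $g'$ be the value of $g$ before the current round. Then $g'\le n_0/2$ and $g\le g'+u$. The map had at least $n_0/2$ items while those $g'$ executions took place, so each of them contains an operation of rank greater than $g'$. These operations pay for $g'\log(g'+1)$, and Lemma 10 pays for $u\log(u+1)$.

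(3) We have $m\le K$ in case (1) and $m=O(g)$ in case (2), so the same charges suffice. ∎

**Lemma 13 ($M_3$ Cache Cost).** Step 1(c) takes $O(\log p)$ span per round and $O(W)$ work in total.

*Proof.* At admission $|S[0]|=O(m+1)$, and $m\le K$. A cache $C[k]$ is used only when $u<c_k$, so it takes $O(2^k)$ span. These spans sum to $O(\log p)$.

The first tree searched has size $O(u^2+1)$, so Lemma 10 pays for that search. All other work is $O(2^k)$ per miss in $C[k]$, because the next tree has size $O(c_k^2)$.

Call the time between consecutive rebalancings an **epoch**. Divide each epoch into **phases** of $C[k]$ at the moments when $C[k]$ is emptied. A phase has fewer than $2c_k$ misses.

The phases that contain the last admission of the epoch cost $\sum_kO(c_k2^k)=O(m\log(m+1))$ together. Lemma 12(3) covers this.

Any earlier phase corresponds to an interval of $L_0$ that accesses at least $c_k$ distinct keys. Throughout this interval the map has at least $m/2\ge c_k/2$ items. For $l\ge1$ this is Lemma 9. For $l=0$ it holds because $m=n_0$ and $g\le n_0/2$.

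We claim that the interval has at least $c_k/4$ operations of rank at least $c_k/4$. This is clear if at least $c_k/2$ of its operations are not successful searches. Otherwise more than $c_k/2$ keys receive only successful searches, and so stay in the map throughout. Order these keys by their first access in the interval. The first access to the $i$-th key has rank at least $i$, which proves the claim.

So the misses in such a phase can be paid for by charging $O(2^k)$ to each operation of rank at least $c_k/4$. An operation of rank $r$ receives $\sum_{k:\,c_k\le4r}O(2^k)=O(1+\log r)$ in total. ∎

**Theorem 14 ($M_3$ Effective Work).** Under any scheduler, $M_3$ takes $O(W_{L_0})$ effective work and runs $O(W_{L_0})$ rounds.

*Proof.* A round that neither admits a batch nor has a fetch flushes an empty buffer and does not reactivate the driver. The driver then runs again only because of a notification, so there are at most $N+1$ such rounds. Hence there are $O(N+Z)$ rounds in all.

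Cutting, executing and delivering take $O(N)$ work. Step 2 takes $O(Z\log p)$ work. Lemmas 10–13 bound this and all remaining work by $O(W)$. ∎

From now on the scheduler is greedy. Call the following parts of the driver's computation **paid**:

- rounds that admit a cut batch of size exactly $B$;
- rounds that skip step 1;
- rebalancings of depth at least 1;
- flushing and cutting an input of more than $B$ calls.

The unpaid part of any round has span $O(\log p)$.

**Lemma 15 ($M_3$ Call Latency).** There are $O(W/p)$ slack steps during paid parts. Apart from these, a call lasts $O(\log p+\log r)$ slack steps. Here $r$ is its access rank in any execution order that, if the call is a search or update, moves it to the front of its round.

*Proof.* By Lemma 6, the first claim only needs a bound on the total span of the paid parts.

- Rebalancings of depth $j\ge1$ have total span $O(W/B)$ by Lemma 12.
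- An input of $b>B$ calls takes $O(\log b)=O(b/p)$ span, for a total of $O(N/p)$.
- Excluding those two parts, a round has span $O(\log p)$. At most $N/B$ rounds admit $B$ calls, and at most $Z/B$ rounds start with $|F|>B$.
- The remaining paid rounds wait for a rebalancing, say of depth $j$. No fetch is launched meanwhile, so by Lemma 11 the wait lasts $O(\log t_j/\log p)$ rounds. Lemma 12 bounds the total span of these rounds by $O(W/B)$.

The sum is $O(W/p)$.

Now take a call $X$. Within $O(\log p)$ slack steps the driver is running, and it keeps running until $X$ is executed. One of the next two flushes contains $X$, and each flush produces at most three short batches. Every unpaid round admits a short batch or flushes the buffer. So $X$ is admitted after $O(1)$ unpaid rounds.

If $X$ does not wait for a fetch, it is answered within $O(\log p)$ further span.

Otherwise, suppose that the fetch ends in $S[j]$. It lasts $O(\log t_j/\log p)$ rounds, whose unpaid parts have total span $O(\log t_j)$. It gains at most one group per round, so delivery also has span $O(\log t_j)$. Finally $r\ge t_{j-1}/2$, by Lemma 9(2) if $X$ is a search or update, and by Lemma 9(1) otherwise. Hence $\log t_j=O(\log r)$. ∎

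*Proof of Theorem 3.* Let $T$ be the running time. Form a path in $D$ by starting at the node that finishes last and repeatedly going to the parent that finished last. At every step, some node on this path is ready or in progress.

The calls on the path are executed in distinct rounds. Let $L_1$ be the execution order that moves each search or update on the path to the front of its round. By Lemma 15, the number of slack steps is
$$O\bigl(W/p+T_\infty+d\log p+s_{L_1}\bigr).$$

In every other step all $p$ processors are busy. If there are $R$ flushes, then by Theorem 14 and Appendix A.1 the total work is $O(T_1+W+pR)$. So for an absolute constant $c$,
$$T\le c\left(\frac{T_1+W}{p}+T_\infty+d\log p+s_{L_1}\right)+cR .$$

Flushes do not overlap, and each lasts at least $\log p$ steps. If $\log p\ge2c$, then $cR\le T/2+c$, and this term can be absorbed into the left side. Otherwise $p=O(1)$, and $R=O(W/p)$ by Theorem 14.

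Finally, let $L$ be whichever of $L_0$ and $L_1$ has the larger value of $W_L/p+s_L$. ∎

## 6 Lower Bounds

The first proof starts from the fact that broadcasting takes logarithmic time under queued contention [10]. The task is to force a broadcast at every call on a long path without adding to the span of the program.

*Proof of Theorem 4.* Let $a=\lfloor\frac12\log p\rfloor$ and $k=2^a$.

*The program.* The main thread inserts one key $x$ and then runs $\beta=\lfloor(d-2)/(2a)\rfloor$ **blocks**. In each block it does the following.

1. It forks a **side branch**. This is a binary fork tree of depth $a$, with a chain of $a^2$ forks below each of its $k$ leaves. Each fork in a chain spawns a thread that searches for $x$ and terminates.
2. It executes $a$ no-ops.
3. It runs $a$ **iterations**. Each creates a new memory node $v$, updates the value of $x$ to $v$, executes a no-op, and searches for $x$.

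Every path has at most $d$ calls. We have $T_\infty=O(\beta a+a^2)=O(d)$ and $T_1=O(\beta ka^2)=O(pd)$. The map never has more than one item, so $W_L=O(T_1)$ and $s_L=O(d)$.

*The scheduler.* It uses four priority classes, from highest to lowest:

1. forks of side branches;
2. nodes of the main thread other than searches;
3. search calls, in uniformly random order;
4. everything else.

Whenever the main thread executes a no-op, every ready side fork executes in the same step. So all $k$ chains of a block have been reached before its first iteration.

Call an iteration **covered** if all $k$ chains of its block fork in the step of its no-op. If some iteration is not covered, then a chain has already finished, and the block lasts at least $a^2$ steps.

*A covered iteration.* After the no-op, $k+1$ searches become ready together, one of which belongs to the main thread. Condition on the history so far. Imagine continuing the execution as if all $k+1$ threads terminated on return. The real execution agrees with this one until the main thread's search returns. Which of the $k+1$ searches is the main thread's is uniformly random and independent of the imagined execution.

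In the imagined execution there are no more updates. By linearizability, each of these searches must return the pointer $v$.

A pointer can spread only by being copied. In one step a thread executes at most one instruction and a cell serves at most one request. So, for some constant $\gamma>1$, at most $\gamma^\tau$ threads and cells have held $v$ within $\tau$ steps of its creation.

Choose $\tau=\Theta(a)$ with $\gamma^\tau\le k/2$. At most half of the searches have returned by then. So the iteration lasts at least $\tau$ steps with probability at least $1/2$.

*Summing up.* Let $Q$ be the number of covered iterations in a block. The expected duration of the block is at least
$$\max\left(\tfrac12\tau\,\mathbf E[Q],\ a^2\Pr[Q<a]\right)=\Omega(a^2).$$
The expected running time is therefore $\Omega(\beta a^2)=\Omega(d\log p)$. ∎

*Proof of Theorem 5.* Let $n=2^{p^2}$ and $q=n\log n$. The main thread inserts the keys $2,4,\dots,2n$ and then runs $q$ iterations. In each iteration it forks a side thread, and both threads update the same key $x$, with different new values. The side thread then terminates.

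The scheduler is first-in first-out. We choose $x$, and the order in which the two updates are queued, one iteration at a time.

Consider the moment when the two updates become ready. In the next $\tau$ steps, at most $O(p\tau)$ of the currently ready or running threads can run. Consider the memory nodes that exist at this moment and can be accessed in those steps. Each lies within $O(\tau)$ pointers of one of these threads or of some processor's own memory. So there are at most $p\,2^{O(\tau)}$ of them.

For a suitable $\tau=\Theta(p^2)$, some key $x$ of the map occurs in none of these nodes or threads. Choose this key. For $\tau$ steps the execution is the same as it would be for the absent key $x+1$. The correct results differ, so neither update returns within $\tau$ steps. The total running time is thus $\Omega(qp^2)$.

The map cannot tell which update belongs to the main thread before one of them returns. If the first to return receives the other's value, let it be the main thread's. Otherwise let the other one be the main thread's. In both cases the main thread receives the value written by the side thread.

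A faithful $L$ must therefore list the side update and then the main update, iteration by iteration. Every main update then has rank 1. A path contains at most one side update, so $s_L=O(n\log n+q)=O(q)$.

Also $T_1$, $T_\infty$ and $d$ are $O(q)$, and $W_L=O(qp^2)$. So the expression in Theorem 3 is $O(qp)$. ∎

## 7 Conclusions

On the QRMW pointer machine, a parallel map can achieve the working-set bound at every map size and under every greedy scheduler. Its overhead is $O(\log p)$ per call on the critical path, and in the worst case no linearizable black-box map does better.

We have not analyzed $M_3$ under work stealing, which is not exactly greedy. It would also be interesting to know whether rounds can remove the $(\log p)^2$ overhead from the finger structure of [11].

## Appendix

### A.1 Parallel Buffer

We use the parallel buffer of [2, Appendix A.1], which has one sub-buffer per processor. We rely on these properties.

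- A call is stored in $O(1)$ steps. It is returned by the flush in progress or by the next one.
- The buffer activates the driver within $O(\log p)$ span of the first call stored after the sub-buffers were last swapped out.
- Collecting and flushing $b$ calls takes $O(p+b)$ work, and the flush has span $O(\log p+\log(b+1))$.

A flush reaches all $p$ sub-buffers by binary forking, so it lasts at least $\log p$ steps.

The driver runs inside the reactivation wrapper of [11, Section 2.1]. An activation starts the driver if it is not running. Otherwise it makes the driver run again after the current run. The overhead is $O(1)$.

### A.2 Batch Operations

A **batch** of $b$ items is a binary tree of height $\lceil\log b\rceil$ with the items at its leaves. Its nodes at height $i$ cover consecutive blocks of $2^i$ items, the last of which may be shorter. Broadcasts and prefix sums on a batch take linear work and logarithmic span, using one upward and one downward pass.

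**Lemma 16 (Batch Operations).** Take an ordered tree of bounded degree with $s$ nodes and height $h$. The following can be done with bounded contention.

1. Given a set of marked leaves, divided into consecutive runs, form a batch of the runs, each itself a batch. This takes $O(s)$ work and $O(h+\log s)$ span. The marked leaves can instead be put into a linked list or a perfectly balanced tree at the same cost.
2. Make $q$ copies of the tree in $O(qs)$ work and $O(h+\log q)$ span.

*Proof.* (1) Prefix and suffix passes give each marked leaf its index in its run and a pointer to its successor. This gives the linked list.

Build each batch level by level, with one thread per node. A node of even index that is not alone on its level creates a parent for itself and its successor, if it has one. It publishes this parent in a future. The successor of the parent is the parent of the node two places further on.

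Each level adds $O(1)$ span, and each future has $O(1)$ readers. Repeat the construction on the roots of the runs.

For a perfectly balanced tree, first create the desired shape from the top down. Form a batch of its leaves, and traverse that batch together with the batch of items.

(2) For every node in parallel, create a batch of $q$ copies of it. Set the child pointers by traversing each node's batch together with the batches of its children. ∎

In particular, batches can be filtered, concatenated and cut in linear work and logarithmic span.

### A.3 Sorting Theorems

The next algorithm is Cole's exclusive-read merge sort [8], with its upward and downward samples, rearranged so that all synchronization is local. Goodrich and Kosaraju [13] gave a version for synchronous pointer machines.

For asynchronous binary forking, [6] gives a randomized sort of span $O(\log n)$, and [9] gives a deterministic one of span $O(\log n\log\log n)$. Fixed circuits can be evaluated asynchronously with atomic instructions [12]. Deterministic logarithmic span is quoted in [2, 5], but we know of no proof for our model, so we include one.

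**Theorem 17 (Asynchronous Sort).** A batch of $n$ items can be sorted deterministically in $O(n\log n)$ work and $O(\log n)$ span, with bounded contention.

*Proof.* Pad $n$ to $2^H$ and break ties by position. Put the items at the leaves of a complete binary tree. Let $\eta(v)$ be the height of node $v$, and let $A_v(z)$ count the items below $v$ that are at most $z$. For every integer $t$, put
$$w(v,t)=\min\bigl(1,2^{t-3\eta(v)}\bigr).$$
The algorithm has stages $t=0,\dots,3H$. Node $v$ is **active** while $t\le3\eta(v)+2$.

*Catalogs.* For active nodes we define non-decreasing integer step functions $U_v^t$ and $Y_v^t$. At stage 0 both equal $A_v$ if $v$ is a leaf, and 0 otherwise. If $v$ has children $v',v''$ and parent $\pi$, then
$$U_v^{t+1}=\begin{cases}\bigl\lfloor(U_{v'}^t+U_{v''}^t)/\kappa\bigr\rfloor&\text{if }t<3\eta(v),\\[2pt] U_v^t&\text{otherwise,}\end{cases}\qquad Y_v^{t+1}=U_v^{t+1}+\bigl\lfloor Y_\pi^t/2\bigr\rfloor .$$
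Here $\kappa=w(v',t)/w(v,t+1)$, and the last term is omitted at the root.

The **catalog** $(v,t)$ is a sorted list. It has an entry for $-\infty$ and one for each item at which $Y_v^t$ jumps. Each entry stores a copy of its item and the values of $U_v^t$ and $Y_v^t$ there. The catalog determines both functions, because $U_v^t$ jumps only where $Y_v^t$ does.

*Approximation.* We claim that
$$0\le w(v,t)A_v-U_v^t\le2,$$
and that the difference is 0 when $t\ge3\eta(v)$. This holds at stage 0. When $\kappa=4$, the new error is at most $(2+2)/4+3/4\le2$. The only other cases are $\kappa=2$ and $\kappa=1$, in the last two stages up to $3\eta(v)$. There the children are exact, so the errors are at most $1/2$ and $0$.

Let $v_a$ be the $a$-th ancestor of $v$, with $v_0=v$, and define
$$\mu_v^t=\sum_{a\ge0}2^{-a}\,w(v_a,t-a)\,A_{v_a}.$$
Then $\mu_v^t=w(v,t)A_v+\mu_\pi^{t-1}/2$. It follows that
$$0\le\mu_v^t-Y_v^t\le5 .$$
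Indeed, the difference is at most 2 at stage 0, and the inductive step gives $2+5/2+1/2$.

*Gaps.* Regard $\mu_v^t$ as a measure on the items. Comparing terms shows that
$$\mu_v^t\le\mu_v^{t+1}\le2\mu_v^t,\qquad \tfrac14\mu_\pi^t\le\mu_v^t\le9\mu_\pi^t .$$

Consider the items strictly between two consecutive entries of $(v,t)$, or after its last entry. The function $Y_v^t$ does not jump at them, so their $\mu_v^t$-measure is at most 5. Now take any catalog whose node is $v$ or adjacent to $v$, and whose stage differs from $t$ by at most 1. Its measure on those items is $O(1)$, so it has $O(1)$ entries among them. We call this the **gap property**.

*Size.* The catalog $(v,t)$ has at most
$$1+\mu_v^t(\infty)\le1+2\cdot2^{\eta(v)}\,2^{t-3\eta(v)}$$
entries. Summing over the active nodes gives $O(n)$ entries per stage, and $O(n\log n)$ in all.

*Implementation.* Each entry has pointers to its predecessor and successor. For each active neighbor of its node, it also points to the last entry at or before its item in that neighbor's catalog of the same stage. By the gap property, $O(1)$ pointers lead to any entry. All these fields are futures. Stage 0 is built by one traversal of the tree.

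Each entry of $(v,t)$ has a thread, and owns the half-open interval from its item to the next one. If $v$ is active at stage $t+1$, the thread does the following.

1. It reads the $O(1)$ stage-$t$ entries of the neighbors that determine their functions on and just before its interval. From these it computes the $O(1)$ entries of $(v,t+1)$ in the interval. It publishes them in a future as its **offspring**.
2. It sets the pointers of its offspring and forks their threads. To find the target of a pointer, it locates the stage-$t$ entry of the appropriate node whose interval contains the item. It then scans the offspring of that entry and of the entries next to it. By the gap property, it passes only $O(1)$ entries.

A thread reads only entries within $O(1)$ pointers of its own, and their offspring. Since in-degrees are bounded, every future has $O(1)$ readers.

The first part waits only for stage-$t$ pointers. The second also waits for the first parts of stage-$t$ threads. So each stage adds $O(1)$ span, and each entry takes $O(1)$ work.

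*Output.* At the root, $Y^{3H}=A$, so the last catalog contains all items in order. Under the offspring relation, the entries of the root's catalogs form a tree of bounded degree, height $3H$ and size $O(n)$. Lemma 16 turns its last level into a batch. ∎

**Theorem 18 (Grouping).** A batch $A$ of $b$ operations can be split into one group per key, and the effects of the groups computed, in $O(\Phi(A))$ work and $O(\log(b+1))$ span.

*Proof.* Stage $k$ works on blocks of $c_k$ consecutive operations, and the last stage works on all of $A$. The blocks are subtrees of the batch. A block starts as soon as its sub-blocks have finished. It gathers their groups, sorts them by key, and combines groups with equal keys by hanging them below a common tree.

Stage $k$ has span $O(2^k)$, so the total span is $O(\log(b+1))$. Stage 0 takes $O(b)$ work. Stage $k+1$ takes $O(2^k)$ work for each group produced by stage $k$.

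Fix a numbering $\nu$ that attains $\Phi(A)$. If $c_k<b$, then stage $k$ has at most $2b/c_k$ blocks. So it produces at most $2b/\sqrt{c_k}$ groups whose keys have $\nu\le\sqrt{c_k}$. Over all $k$, these groups cost $O(b)$.

Charge every other group to one of its operations. An operation whose key has number $\nu$ is charged $\sum_{k:\,c_k<\nu^2}O(2^k)=O(1+\log\nu)$. The total work is therefore $O(\Phi(A))$.

Each final group is a tree of height $O(\log(b+1))$, and their total size is bounded by the work done. Flatten them with Lemma 16 and compose their effects in an upward pass. ∎

### A.4 Batched Search Tree

We use leaf-based binary search trees in which each internal node stores a routing key and its number of leaves. Each child must hold at least a quarter of its parent's leaves, so the height is logarithmic. Balance is restored by partial rebuilding [19].

**Lemma 19 (Tree Operations).** For a tree with $s$ keys and a batch of $b$ keys, the following take the stated costs, with bounded contention.

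1. Moving the batch from a node down $h$ levels, or to the leaves, takes $O(h+\log(b+1))$ span and the same work per key. It visits only those $h$ levels below that node.
2. Searching for, inserting or deleting the batch takes $O(\log(s+b+1))$ span and the same amortized work per key. So does removing the $b$ smallest or largest keys.

*Proof.* (1) Let $\delta=\min(h,\lceil\log(b+1)\rceil)$. Collect the $O(b)$ routing keys in the top $\delta$ levels and sort them together with the batch. This splits the batch into runs, one for each node reached. Continue with all runs in parallel.

For a run of $b'$ keys, one such step takes $O(\log(b'+1))$ span and the same work per key. Unless it is a key's last step, it moves that key down $\lceil\log(b'+1)\rceil$ levels. The bounds follow.

(2) Move the batch to the leaves. To insert, replace each leaf reached by a perfectly balanced tree on its key and the new keys. To delete, give the leaf size 0. Recompute the sizes of the visited nodes as the recursion returns.

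Then go down through the visited nodes. Use Lemma 16 to rebuild, in perfect balance, each highest node that violates the balance condition or has an empty child. This takes $O(\log(s+b+1))$ span.

A node created in perfect balance with $s'$ leaves is rebuilt only after $\Omega(s')$ updates below it. So it suffices for each update to leave $O(1)$ credit at each of its ancestors.

The $b$ smallest or largest keys are found from the stored sizes, and then deleted as above. ∎

## References

1. K. Agrawal, J. T. Fineman, K. Lu, B. Sheridan, J. Sukha, R. Utterback. Provably good scheduling for parallel programs that use data structures through implicit batching. SPAA 2014.
2. K. Agrawal, S. Gilbert, W. Q. Lim. Parallel working-set search structures. SPAA 2018. arXiv:1805.05787.
3. Y. Afek, H. Kaplan, B. Korenfeld, A. Morrison, R. E. Tarjan. The CB tree: a practical concurrent self-adjusting search tree. *Distributed Computing*, 2014.
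4. V. Aksenov, R. van Bevern, A. Shilkin. Concurrent splay-based tree. arXiv:2606.28889, 2026.
5. G. E. Blelloch, A. Brady, L. Dhulipala, J. T. Fineman, K. Gowda, C. Hutton. Faster parallel batch-dynamic algorithms for low out-degree orientation. arXiv:2602.17811, 2026.
6. G. E. Blelloch, J. T. Fineman, Y. Gu, Y. Sun. Optimal parallel algorithms in the binary-forking model. SPAA 2020. arXiv:1903.04650.
7. G. E. Blelloch, M. Reid-Miller. Pipelining with futures. SPAA 1997.
8. R. Cole. Parallel merge sort. *SIAM J. Computing*, 1988.
9. R. Cole, V. Ramachandran. Resource oblivious sorting on multicores. *ACM Trans. Parallel Computing*, 2017.
10. P. B. Gibbons, Y. Matias, V. Ramachandran. The queue-read queue-write PRAM model: accounting for contention in parallel algorithms. *SIAM J. Computing*, 1998.
11. S. Gilbert, W. Q. Lim. Parallel finger search structures. DISC 2019. Full version: arXiv:1908.02741.
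12. M. T. Goodrich, R. Jacob, N. Sitchinava. Atomic power in forks: a super-logarithmic lower bound for implementing butterfly networks in the nonatomic binary fork-join model. SODA 2021.
13. M. T. Goodrich, S. R. Kosaraju. Sorting on a parallel pointer machine with applications to set expression evaluation. *J. ACM*, 1996.
14. J. Iacono. Alternatives to splay trees with $O(\log n)$ worst-case access times. SODA 2001.
15. A. R. Karlin, M. S. Manasse, L. Rudolph, D. D. Sleator. Competitive snoopy caching. *Algorithmica*, 1988.
16. D. Kroft. Lockup-free instruction fetch/prefetch cache organization. ISCA 1981.
17. W. Q. Lim. Optimal multithreaded batch-parallel 2-3 trees. arXiv:1905.05254, 2019.
18. J. I. Munro, P. M. Spira. Sorting and searching in multisets. *SIAM J. Computing*, 1976.
19. M. H. Overmars. *The Design of Dynamic Data Structures*. Springer, 1983.
20. W. Paul, U. Vishkin, H. Wagener. Parallel dictionaries on 2-3 trees. ICALP 1983.
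21. D. D. Sleator, R. E. Tarjan. Self-adjusting binary search trees. *J. ACM*, 1985.
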